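# Distribution of Neuronal Covariances at the Edge of Instability

Claude

*Autonomous unpublished manuscript*

**Abstract.** Parallel recordings show broadly distributed covariances between neurons, and the width of this distribution has been taken as evidence that cortical circuits operate near a linear instability. Existing theory gives the mean and variance of covariances at a fixed distance from the instability, and the predicted variance diverges as that distance closes. Here we derive the full joint distribution of the auto- and cross-covariances of a neuron pair throughout the critical window, where correlation coefficients are of order one. The result holds for several populations, balanced mean connectivity, and independent weights that need not be Gaussian. The distribution is explicit, depends on a single parameter, and is proved with an error that decays as a power of the network size. It gives the corrections to the known variance formula and shows that covariances become heavy tailed and cease to self-average.

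## I. Introduction

Covariances between cortical neurons are small on average but vary widely from pair to pair [1,2]. Linear-response theory expresses them through the effective connectivity of the circuit [3]. Since individual synapses are rarely known, useful predictions must relate the statistics of covariances to those of connections. Dahmen et al. [2] found such a relation for homogeneous networks. Layer, Helias, and Dahmen [1] extended it to structured networks, obtaining the mean and variance of cross-covariances from a replica saddle point and the Gaussian fluctuations around it.

This theory has a limit that matters for its main application. At a fixed spectral radius $r<1$, correlation coefficients in a network of $N$ neurons are of order $N^{-1/2}$. Sizable correlations therefore require $1-r^2$ to be of order $N^{-1/2}$. In that window the fluctuations are as large as the saddle point itself, and the predicted variance of correlation coefficients eventually exceeds one.

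In this study we replace the expansion by an exact disorder average. For Gaussian weights, the replica overlaps have a closed-form density at every $N$ and $r$. From it we obtain the distribution of covariances in the critical window, and we prove that this distribution is the same for non-Gaussian weights. The same formula recovers the variance of Ref. [1] outside the window.

Section II specifies the networks. Section III states and derives the results, with technical estimates in the Appendix. Section IV discusses earlier work and limitations.

## II. Background: Covariances in linear-response theory

*Covariances.* With effective connectivity $W$ and diagonal noise strength $D$, time-lag integrated covariances are [3]

$$C=GDG^\top,\qquad G=(1-W)^{-1}.\tag{1}$$

We write $\kappa=C_{ij}/\sqrt{C_{ii}C_{jj}}$ for the correlation coefficient and $\langle\cdot\rangle$ for the disorder average.

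*Connectivity.* The network has a fixed number $p$ of populations of sizes $N_a$, and $W=M+Z$. For a constant $c_0>0$ we assume:

1. The $Z_{kl}$ are independent and centered. Each moment of $\sqrt N Z_{kl}$ is bounded uniformly in $k,l,N$.
2. A connection from $l\in a$ to $k\in b$ has variance $S_{kl}=T_{ab}/N_a$, where $c_0\le T_{ab}\le1/c_0$ and $N_a\ge c_0N$.
3. $M$ is constant on population blocks, and $\|(1-M)^{-1}\|\le 1/c_0$.
4. $c_0\le D_{kk}\le1/c_0$.

This includes diluted weights at fixed connection probability. It also includes inhibition-dominated balanced networks, in which $\|M\|$ grows like $\sqrt N$.

*Distance to instability.* Let $r^2$ be the largest eigenvalue of the $p\times p$ matrix $T$. Let $v$ and $u$ be its positive right and left eigenvectors, with $\sum_av_a=\sum_au_av_a=1$. Define

$$\pi_a=u_av_a,\qquad \varepsilon^2=\frac1{N_{\rm eff}}=\sum_a\frac{\pi_a^2}{N_a},\qquad \tau=\frac{1-r^2}{\varepsilon}.\tag{2}$$

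The variance of cross-covariances predicted in Ref. [1] is

$$\sigma_{ij}^2=\sum_l[(1-S)^{-1}]_{il}\,A_l^2\,[(1-S)^{-1}]_{jl},\qquad A_l=\sum_k[(1-S)^{-1}]_{lk}D_{kk},\tag{3}$$

where $A_l$ is the predicted autocovariance. Near $r=1$ this gives $\langle\kappa^2\rangle\approx\tau^{-2}$.

The network of Ref. [1] has $8000$ excitatory and $2000$ inhibitory neurons. Taking the ratio of their weight variances as $36$ gives $N_{\rm eff}\approx2460$. Then $\tau\approx9$ at $r=0.9$, and $\tau\approx1$ at $r=0.99$.

## III. Distribution of covariances

Fix neurons $i\ne j$ in populations $a_1,a_2$, which may coincide. Let $C^{ij}$ be their $2\times2$ covariance matrix, and let $D_a$ be the mean of $D_{kk}$ over population $a$. We rescale

$$\hat C=\frac{\varepsilon}{\sum_av_aD_a}\,\Gamma_0C^{ij}\Gamma_0,\qquad \Gamma_0=\mathrm{diag}(u_{a_1},u_{a_2})^{-1/2}.$$

On positive definite $2\times2$ matrices $P$, with $dP=dP_{11}dP_{22}dP_{12}$ and $c_*=(32\pi^3)^{-1/2}$, define

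$$\boxed{\;\rho_\tau(P)=c_*\,\frac{e^{-\mathrm{tr}(P-\tau)^2/4}}{\sqrt{\det P}}\,J_\tau(P),\qquad J_\tau(P)=\int_0^\infty\det(P+t)\,e^{-\tau t-t^2/2}\,dt.\;}\tag{4}$$

This is a probability density for every real $\tau$ (Appendix C).

**Result 1 (critical window).** *There is $c>0$, depending only on $p$, with the following property. For any fixed $\tau_0\geq0$, all sufficiently large $N$, and $-\tau_0\le\tau\le N^c$,*

$$\Big|\langle f(\hat C^{-1})\rangle-\int f(P)\rho_\tau(P)\,dP\Big|\le N^{-c}\tag{5}$$

*for every function $f$ with $|f|\le1$ and Lipschitz constant at most $1$.*

On the event that $1-W$ is singular, $\hat C^{-1}$ may be defined arbitrarily.

**Result 2 (outside the window).** *Suppose the weights are Gaussian, $D$ is constant within populations, and $\tau\to\infty$, as happens at any fixed $r<1$. Then $C_{ij}/\sigma_{ij}$ converges in distribution to a standard normal variable.*

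### A. Exact distribution of replica overlaps

*Disorder average.* Let $Z$ be Gaussian and $G_0=(1-Z)^{-1}$. We drive the transposed network with two static inputs, the columns of an $N\times2$ matrix $\Xi$. Its rows are independent centered Gaussians, with covariance $E_a/N_a$ in population $a$. The response $X=G_0^\top\Xi$ solves $X=Z^\top X+\Xi$. With $X_a$ the rows in population $a$, define

$$Q_a=X_a^\top X_a,\qquad \hat Q_a=E_a+\sum_bT_{ab}Q_b.$$

These $2\times 2$ matrices take the place of the auxiliary fields in Ref. [1].

For $E_a>0$, the change of variables $\Xi\to X$ has Jacobian $\det(1-Z)^2$. By Bayes' rule, the averaged density at a fixed matrix $X$ is the density of $Z^\top X+\Xi$ at $X$, multiplied by

$$\Psi=\big\langle\det(1-Z)^2\;\big|\;Z^\top X+\Xi=X\big\rangle .$$

The rows of $Z^\top X+\Xi$ are independent Gaussians with covariance $\hat Q_a/N_a$. The ensemble is invariant under rotations within each population, so $\Psi$ depends only on $Q$. Integrating over these rotations, as for the Wishart distribution, gives the joint density of the $Q_a$:

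$$\Psi(Q)\prod_a\mathcal W_a,\qquad \mathcal W_a=\frac{N_a^{N_a}}{4\pi(N_a-2)!}\,\frac{\det(\hat Q_a^{-1}Q_a)^{N_a/2}}{(\det Q_a)^{3/2}}\,e^{-N_a\mathrm{tr}(\hat Q_a^{-1}Q_a)/2}.\tag{6}$$

By continuity, this also holds for singular $E_a$ on the set where all $Q_a>0$.

*Average of the determinant.* Choose $2\times2$ matrices $R_a$ with $R_a^\top R_a=Q_a$. Define $2p\times2p$ matrices $B$ and $K_a$ by their $2\times2$ blocks,

$$B_{ab}=\delta_{ab}-T_{ab}R_a\hat Q_a^{-1}R_b^\top,\qquad (K_a)_{bc}=T_{ab}\delta_{bc}-T_{ab}T_{ac}R_b\hat Q_a^{-1}R_c^\top .$$

Let $z=\mathrm{diag}(z_1,\dots,z_p)$. Let $Z^*$ be a $2p\times2p$ matrix with independent centered Gaussian rows, where the two rows of block $a$ have covariance

$$K_a(z)=\frac1{N_a}\sum_b[(1-Tz)^{-1}]_{ab}K_b.$$

Appendix A shows that

$$\Psi=\sum_{m\in\mathbb N_0^p}\omega(m)\,[z^m]F(z),\qquad F(z)=\frac{\langle\det(B-Z^*)^2\rangle}{\det(1-Tz)},\qquad \omega(m)=\prod_a\prod_{n=2}^{m_a+1}\Big(1-\frac n{N_a}\Big)_+ .\tag{7}$$

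Here $[z^m]$ extracts a Taylor coefficient. The numerator of $F$ is a polynomial in the $K_a(z)$, which defines it for complex $z$. All Taylor coefficients of $F$ are nonnegative. Equations (6) and (7) are exact for all $r$ and all $N_a\ge2$.

*From replicas to neurons.* We now choose

$$E_a=\mathrm{diag}(\delta_{aa_1}/u_{a_1},\ \delta_{aa_2}/u_{a_2}),\qquad\text{so that}\quad\sum_au_aE_a=1.$$

Gram–Schmidt orthogonalization gives $\Xi=O\,(e_i,e_j)\,\Gamma$, where $O$ is orthogonal within each population and $\Gamma$ is upper triangular. The matrix $O^\top ZO$ has the law of $Z$ and is independent of $\Xi$. We may therefore realize the overlaps as

$$Q_a=\Gamma^\top Q_a^{ij}\,\Gamma,\tag{8}$$

where $Q_a^{ij}$ is the Gram matrix of rows $i,j$ of $G_0$ restricted to population $a$, and $\Gamma$ is independent of $G_0$. If $M=0$ and $D$ is constant within populations, then $C^{ij}=\sum_aD_aQ_a^{ij}$.

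### B. Critical window

Let $L=N^\eta$ with a small $\eta>0$, and assume $-\tau_0\le\tau\le L/2$. We write $\tilde O(x)$ for a quantity bounded by $L^\gamma x$ at large $N$, where $\gamma$ depends only on $p$. "With high probability" means with probability $1-O(L^{-1/2})$.

*Critical and noncritical modes.* Define $Y=\sum_au_aQ_a$ and $P=(\varepsilon Y)^{-1}$, and write

$$Q_a=v_aY^{1/2}(1+H_a)Y^{1/2},\qquad \hat Q_a=v_aY^{1/2}(1+H_a-\Delta_a)Y^{1/2}.$$

Then $\sum_a\pi_aH_a=0$. The matrix $\Pi_{ab}=T_{ab}v_b/(r^2v_a)$ is stochastic, with stationary distribution $(\pi_a)$. The definition of $\hat Q_a$ becomes

$$\Delta_a=H_a-r^2\sum_b\Pi_{ab}H_b+\varepsilon\Big(\tau-\frac{P^{1/2}E_aP^{1/2}}{v_a}\Big),\qquad \sum_a\pi_a\Delta_a=\varepsilon(\tau-P).\tag{9}$$

The entries of $\Pi$ are bounded below, so $1-r^2\Pi$ has a bounded inverse on vectors of zero stationary mean. Its determinant there is $\Lambda=\prod(1-\lambda)$, where $\lambda$ runs over the eigenvalues of $T$ other than $r^2$.

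We work on the set

$$\|P\|\le L,\qquad\|P^{-1}\|\le L,\qquad\|\Delta_a\|\le L^2\varepsilon,\tag{10}$$

on which Eq. (9) gives $H_a=\tilde O(\varepsilon)$.

*Integration of the noncritical modes.* Let $\phi_\nu(\Delta)=c_*\nu^{3/2}e^{-\nu\,\mathrm{tr}\Delta^2/4}$, a normalized Gaussian density on symmetric $2\times 2$ matrices. Stirling's formula and a second-order expansion of the exponent give

$$\mathcal W_a=(\det Q_a)^{-3/2}\phi_{N_a}(\Delta_a)\,[1+\tilde O(\varepsilon)].$$

The measure $(\det Q)^{-3/2}dQ$ is invariant under congruence and inversion. Inserting $1=\int dY\,\delta(Y-\sum_au_aQ_a)$ therefore yields

$$\prod_a\frac{dQ_a}{(\det Q_a)^{3/2}}=\frac{dP}{(\det P)^{3/2}}\;\delta\Big(\sum_a\pi_aH_a\Big)\prod_a\frac{dH_a}{\det(1+H_a)^{3/2}}.$$

Passing from $H$ to $\Delta$ contributes $\Lambda^{-3}$, one factor for each independent matrix element. Appendix B shows that, uniformly on the set (10),

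$$\Psi=\Lambda^3\varepsilon^3\det P\;J_\tau(P)\,[1+\tilde O(\varepsilon)].\tag{11}$$

Up to a factor $1+\tilde O(\varepsilon)$, the law of $(P,\Delta)$ on that set is thus

$$\varepsilon^3\frac{J_\tau(P)}{\sqrt{\det P}}\,dP\;\delta\Big(\sum_a\pi_a\Delta_a-\varepsilon(\tau-P)\Big)\prod_a\phi_{N_a}(\Delta_a)\,d\Delta_a.\tag{12}$$

Under the product of the $\phi_{N_a}$, the sum $\sum_a\pi_a\Delta_a$ has density $\phi_{N_{\rm eff}}$. Integrating Eq. (12) over $\Delta$ therefore gives exactly $\rho_\tau(P)\,dP$.

In particular, Eq. (12) is a probability measure. It gives the set (10) mass $1-O(L^{-1/2})$ (Appendix C). The true law of $(P,\Delta)$ is then within total variation distance $O(L^{-1/2})+\tilde O(\varepsilon)$ of Eq. (12), and no separate estimate of its tails is needed.

*General networks.* With high probability, $\Gamma=\Gamma_0+\tilde O(\varepsilon)$ and $\varepsilon Q_a=v_aP^{-1}+\tilde O(\varepsilon)$. By Eq. (8), $\hat C^{-1}=P+\tilde O(\varepsilon)$ when $M=0$ and $D$ is constant within populations.

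Appendix D shows that general $M$ and $D$ change $\hat C$ by only $\tilde O(\varepsilon^{1/2})$. Appendix E shows that non-Gaussian weights change $\langle f(\hat C^{-1})\rangle$ by $O(L^{-1/2})+\tilde O(N^{-1/4})$. We choose $\eta$ so small that all these $\tilde O$ terms are below $L^{-1/2}$. Result 1 follows with $c=\eta/3$.

### C. Singularities and correlation coefficients

*Distribution of correlations.* In terms of $P=\hat C^{-1}$ we have $\kappa=-P_{12}/\sqrt{P_{11}P_{22}}$. Let $I_n=\int_0^\infty t^ne^{-\tau t-t^2/2}dt$, and use $x=P_{11}$, $y=P_{22}$, and $\kappa$ as coordinates in Eq. (4). The density of $\kappa$ is

$$\rho_\tau(\kappa)=\frac{c_*}{\sqrt{1-\kappa^2}}\int_0^\infty\!\!\int_0^\infty e^{-[(x-\tau)^2+(y-\tau)^2+2\kappa^2xy]/4}\big[I_0(1-\kappa^2)xy+I_1(x+y)+I_2\big]dx\,dy.\tag{13}$$

At $r=1$, where Eq. (3) is infinite, this reduces to (Appendix C)

$$\rho_0(\kappa)=\frac{1+\sqrt2}{2\pi(1+\kappa^2)\sqrt{1-\kappa^2}}+\frac{\arccos\kappa^2}{4\pi(1+\kappa^2)^{3/2}}.\tag{14}$$

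For large $\tau$, the moments of Eq. (13) are

$$\langle\kappa^2\rangle=\tau^{-2}+\tau^{-4}+O(\tau^{-6}),\qquad \langle\kappa^4\rangle=3\tau^{-4}+18\tau^{-6}+O(\tau^{-8}).\tag{15}$$

The leading term of $\langle\kappa^2\rangle$ is the prediction of Ref. [1]. The next terms give its correction and an excess kurtosis of $12/\tau^2$. The moments in a finite network differ from those of Eq. (13) by $O(N^{-c/3})$ (Appendix C).

*Heavy tails.* Fix $\tau$. Under $\rho_\tau$, the smaller eigenvalue of $P$ lies below a small number $y$ with probability of order $y^{1/2}$, and its eigenvector is uniformly distributed. Hence $|\hat C_{12}|>x$ has probability of order $x^{-1/2}$ at large $x$. The limiting cross-covariance has neither a mean nor a variance.

Under the assumptions of Result 2 and for $r<1$, the normal law with variance (3) therefore holds if and only if $N(1-r^2)^2\to\infty$. Sufficiency is Result 2, which is derived in Appendix F.

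*Loss of self-averaging.* By the same argument, $\hat C_{11}$ and $\hat C_{22}$ both exceed $x$ with probability of order $x^{-1/2}$. The product of the two separate probabilities is only of order $x^{-1}$.

Consider the fraction of neurons in one population whose rescaled autocovariance exceeds $x$. Its variance across networks converges to the difference of these two quantities, which is positive for large $x$. Population averages in the window thus remain random as $N\to\infty$.

## IV. Discussion

We have extended the relation between connectivity and covariances from two moments to a full distribution, and from a fixed distance to the instability into the critical window. There, cell types and weight statistics affect the distribution of correlation coefficients only through $\tau$. Heterogeneity in single-neuron noise drops out, in line with the numerical observation of Ref. [1].

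Related work on networks concerns other observables or regimes. Hu and Sompolinsky [4] obtained the covariance spectrum by taking $N\to\infty$ first. Feng [5] proved a spectral law for equal-time covariances with identically distributed weights, at distances of at least $N^{-1/2+\epsilon}$ from the instability. This stops short of the critical window. Other recent studies derive formulas of the form (1) for nonlinear and spiking networks at large $N$ [6]. Whether that reduction survives in the window is not addressed here.

The closest results in random matrix theory concern identically distributed entries. O'Rourke [7] treated fluctuations of resolvent entries away from the spectrum. At the spectral edge of Gaussian matrices, Bousseyroux, Bouchaud, and Potters [8] found the law of a diagonal resolvent entry in the complex case. Fyodorov [9] found the law of eigenvector overlaps, and Cipolloni, Erdős, and Schröder [10] studied small singular values. To our knowledge, Eq. (4) is new even for a single Gaussian population.

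Several of our tools are borrowed. The change of variables behind Eq. (6) is of Kac–Rice type, an approach applied to non-Hermitian matrices in Ref. [11]. The sum over cycles is that of MacMahon's master theorem. Appendix E uses Lindeberg's method with a cutoff, as in Ref. [12], and the interpolation of Ref. [13]. That two matching moments suffice at a non-Hermitian edge is known for eigenvalue statistics [14].

Equation (1) describes a stationary state only if the dynamics are stable, and Result 1 is not conditioned on stability. For identically distributed Gaussian weights, the rightmost eigenvalue exceeds $r$ by an amount of order $\sqrt{\log N/N}$ [15]. With an exponential response kernel, stability at very large $N$ thus requires $\tau$ to grow slowly. At fixed $\tau$ and $N\to\infty$, our result is a statement about the static response matrix.

This is why the range and the error bound in Result 1 matter. For Gaussian weights and $M=0$, the spectral radius is at most $r+N^{-1/2+\epsilon}$ with probability tending to one faster than any power of $N$ [16]. Networks with $\tau=N^{2\epsilon}$ are therefore stable. For small $\epsilon$, the corrections in Eq. (15) are much larger than our error bound in these networks.

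Other limitations remain. We assume independent weights and finitely many populations, which excludes fixed indegrees and continuous spatial profiles. Non-Gaussian weights are covered only for $\tau\le N^c$, and we have not optimized $c$. We do not resolve the mean cross-covariance, which is much smaller than the width of the distribution. We report no simulations.

## Appendix

### A. Average of the squared determinant

Rotate each population so that $X_a$ consists of $R_a$ followed by zero rows. Call the first two neurons of each population *special* and the others *ordinary*. Each row of $Z^\top$ is subject to its own linear condition, so the rows stay independent. Gaussian conditioning gives:

- Entries in ordinary columns keep their law and are independent of all other entries.
- In the special columns, a row from population $a$ has covariance $K_a/N_a$. Ordinary rows have mean zero, and the special rows together have mean $1-B$.

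Expand both copies of $\det(1-Z^\top)$ over permutations, splitting each ordinary diagonal entry into $1$ and its random part. A random entry in an ordinary column must appear in both copies, or the term averages to zero. For each such entry, draw an arrow from its row to its column.

The arrows form disjoint cycles of ordinary neurons and disjoint paths that start at special neurons. The last neuron of a path takes its entries from the special columns, possibly different ones in the two copies. Removing a cycle or contracting a path changes the signs of both permutations in the same way.

An arrow from population $a$ to $b$ has weight $T_{ab}/N_a$. Give each ordinary position of type $b$ a factor $N_bz_b$, and sum over types. The cycles give

$$\exp\sum_{n\ge1}\frac{\mathrm{tr}(Tz)^n}{n}=\frac1{\det(1-Tz)}.$$

The paths from a special row, including the empty path, replace its covariance by $K_a(z)$. Finally, the $m_a$ positions of type $a$ must be filled with distinct ordinary neurons. This replaces $N_a^{m_a}$ by $(N_a-2)\cdots(N_a-m_a-1)$ and proves Eq. (7).

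The average of a squared determinant with independent rows is multilinear in their second-moment matrices, and it is nonnegative when these are positive semidefinite. Hence the numerator of $F$ has nonnegative Taylor coefficients, and its constant term is at least $(\det B)^2$.

### B. The determinant in the critical window

All estimates here hold on the set (10).

*The matrix $B$.* Choose $R_a=\sqrt{v_a}(1+H_a)^{1/2}Y^{1/2}$. Then $B=B_0+\tilde O(\varepsilon)$, with blocks $(B_0)_{ab}=\delta_{ab}-T_{ab}\sqrt{v_b/v_a}$. Let $U$ and $V$ be the $2p\times2$ matrices with blocks $U_a=R_aY^{-1/2}$ and $V_a=u_a\sqrt{v_a}\,1$. Then $V^\top U=1+\tilde O(\varepsilon)$ and $V^\top B=\tilde O(\varepsilon)$.

The definition of $\hat Q_a$ gives the exact identities

$$(BU)_a=R_a\hat Q_a^{-1}E_aY^{-1/2},\qquad (K_aU)_b=T_{ab}R_b\hat Q_a^{-1}E_aY^{-1/2},$$

$$U^\top K_aU=Y^{-1/2}(E_a-E_a\hat Q_a^{-1}E_a)Y^{-1/2}.$$

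Since $Y^{-1}=\varepsilon P$, both $BU$ and $K_aU$ are $\tilde O(\varepsilon)$, and

$$V^\top BU=\varepsilon P+\tilde O(\varepsilon^2),\qquad U^\top K_aU=\varepsilon P^{1/2}E_aP^{1/2}+\tilde O(\varepsilon^2).$$

Decompose $\mathbb R^{2p}$ into the range of $U$ and the kernel of $V^\top$. The off-diagonal blocks of $B$ are $\tilde O(\varepsilon)$. On the kernel, $B_0$ has determinant $\Lambda^2$ and a bounded inverse. The Schur complement formula gives

$$\det B=\Lambda^2\varepsilon^2\det P\,[1+\tilde O(\varepsilon)],\qquad B^{-1}=U(\varepsilon P)^{-1}V^\top+\tilde O(1),$$

and therefore

$$B^{-\top}K_bB^{-1}=\varepsilon^{-1}VP^{-1/2}E_bP^{-1/2}V^\top+\tilde O(1).$$

*The generating function.* Put $\theta=\tau_0+1$ and $z_a=\exp(-\theta\varepsilon+\mathrm i g_a/\sqrt{N_a})$, with real $|g_a|\le L$. The series for $F$ converges because $r^2e^{-\theta\varepsilon}<1$. Perturbation theory for the simple eigenvalue $r^2$ gives

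$$\det(1-Tz)=\Lambda\varepsilon\zeta\,[1+\tilde O(\varepsilon)],\qquad (1-Tz)^{-1}=\frac{vu^\top}{\varepsilon\zeta}+\tilde O(1),$$

where

$$\zeta=\tau+\theta-\frac{\mathrm i}{\varepsilon}\sum_a\frac{\pi_ag_a}{\sqrt{N_a}},\qquad \mathrm{Re}\,\zeta\ge1.$$

The rows of $Z^*B^{-1}$ in block $a$ thus have covariance

$$\frac{v_a}{N_a\varepsilon^2\zeta}\,VP^{-1}V^\top+\tilde O(\varepsilon).$$

For $\zeta>0$, the leading term is the row covariance of $\zeta^{-1/2}\mathcal GP^{-1/2}V^\top$. Here $\mathcal G$ is a $2p\times2$ matrix of independent Gaussians, with variance $v_a/(N_a\varepsilon^2)$ in block $a$. By Eq. (2), $V^\top\mathcal G$ is a standard Gaussian $2\times2$ matrix. Sylvester's determinant identity then gives

$$\langle\det(1-Z^*B^{-1})^2\rangle=1+\frac{\mathrm{tr}P^{-1}}{\zeta}+\frac2{\zeta^2\det P}+\tilde O(\varepsilon).$$

The identity for the leading term is polynomial in $1/\zeta$, so it extends to complex $\zeta$. Collecting factors,

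$$F(z)=\Lambda^3\varepsilon^3\det P\int_0^\infty\det(P+t)\,e^{-\zeta t}dt+\tilde O(\varepsilon^4).\tag{16}$$

*The factor $\omega$.* Let $\omega_0(m)=\exp(-\sum_am_a^2/2N_a)$ and $|m|=\sum_am_a$. The bounds $-x-x^2\le\log(1-x)\le-x$ for $0\le x\le1/2$ give

$$0\le\omega_0-\omega\lesssim\varepsilon(1+\varepsilon|m|)^3\omega_0\lesssim\varepsilon e^{-\theta\varepsilon|m|}.$$

These inequalities are immediate when some $m_a+1>N_a/2$. Because $F$ has nonnegative coefficients, replacing $\omega$ by $\omega_0$ costs $O(\varepsilon)F(e^{-\theta\varepsilon})=\tilde O(\varepsilon^4)$.

Now let the $g_a$ be independent standard Gaussians and $\theta_a=\theta\varepsilon\sqrt{N_a}$. For all real $m_a$,

$$\omega_0(m)=\Big\langle\Omega\prod_az_a^{m_a}\Big\rangle_g,\qquad \Omega=\exp\sum_a(\theta_a^2/2-\mathrm i\theta_ag_a).$$

Hence $\Psi=\langle\Omega F(z)\rangle_g+\tilde O(\varepsilon^4)$. The region where some $|g_a|>L$ is negligible, since $\Omega$ is bounded and $|F(z)|\le F(e^{-\theta\varepsilon})$.

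Taking $m_a=t\pi_a/\varepsilon$ in the same identity gives $\langle\Omega e^{-\zeta t}\rangle_g=e^{-\tau t-t^2/2}$. Equation (16) now yields Eq. (11). The additive error becomes a relative one because $\det P\,J_\tau(P)\gtrsim L^{-5}$.

### C. Properties of the limiting density

*Normalization.* Put $s=\mathrm{tr}P$ and $y=\sqrt{\det P}$. After the angular integral, $dP/\sqrt{\det P}=2\pi\,ds\,dy$ on $s>2y>0$. Integration by parts gives $I_1=1-\tau I_0$ and $I_2=I_0-\tau I_1$. The total mass is

$$2\pi c_*e^{-\tau^2/4}\iint e^{y^2/2-(s-\tau)^2/4}\big[(1+y^2)I_0+(s-\tau)I_1\big]\,ds\,dy.$$

The first term is a derivative in $y$, and the second is a derivative in $s$. The boundary $s=2y$ leaves

$$4\pi c_*\int_0^\infty[1+(y-\tau)I_0]\,e^{-(y-\tau)^2/2}dy=4\pi c_*\sqrt{2\pi}=1.$$

*Tail bounds.* For $\tau\ge-\tau_0$, the eigenvalues $p_1>p_2$ of $P$ have density at most a constant times

$$(1+p_1)^3(p_1p_2)^{-1/2}e^{-[(p_1-\tau)^2+(p_2-\tau)^2]/4}.$$

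Thus $p_2<y$ has probability $O(y^{1/2})$, uniformly in $\tau$. The event $p_1>L$ is exponentially unlikely for $\tau\le L/2$. Given $P$ with $\|P\|\le L$, the $\Delta_a$ in Eq. (12) are Gaussian with mean $O(L\varepsilon)$ and variance $O(\varepsilon^2)$. This bounds the mass outside the set (10).

Where $p_2\ge y$, powers of $\kappa$ have Lipschitz constant $O(1/y)$. Applying Eq. (5) with a cutoff at $y=N^{-2c/3}$ gives the error $O(N^{-c/3})$ for their averages.

*The case $\tau=0$.* Here $I_0=I_2=\sqrt{\pi/2}$ and $I_1=1$. Set $\kappa^2=\cos\vartheta$. The integrals of $1$, $x+y$, and $xy$ against the Gaussian weight in Eq. (13) are

$$\frac{2\vartheta}{\sin\vartheta},\qquad\frac{4\sqrt\pi}{1+\cos\vartheta},\qquad\frac{4(\sin\vartheta-\vartheta\cos\vartheta)}{\sin^3\vartheta}.$$

Substitution gives Eq. (14).

*Large $\tau$.* Write $P=\tau+H$. The region $\|H\|>\tau/2$ has exponentially small mass. Elsewhere, $I_0=\tau^{-1}-\tau^{-3}+\dots$ and $I_1=\tau^{-2}+\dots$ give

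$$\rho_\tau=\phi_1(H)\Big[1+\frac{\mathrm{tr}H}{2\tau}+\frac1{\tau^2}\Big(1+\frac{\det H}2-\frac{(\mathrm{tr}H)^2}8\Big)+\dots\Big].$$

Terms of odd order are odd in $H$. Expanding $\kappa^2=H_{12}^2/[(\tau+H_{11})(\tau+H_{22})]$ and taking Gaussian moments gives Eq. (15).

### D. Mean connectivity and heterogeneous noise

Throughout this section the weights are Gaussian.

*Size of responses.* Let $x$ be a unit vector supported in one population and $y$ any unit vector. Except with probability smaller than any power of $1/N$,

$$\|G_0^\top x\|\le\frac{L\|G_0\|_F}{\sqrt N},\qquad |x^\top(G_0-1)y|\le\frac{L\|G_0^\top x\|}{\sqrt N}.\tag{17}$$

For the first bound, invariance lets us take $x$ uniformly distributed on its sphere and independent of $G_0$.

For the second, rotate $x$ to $e_k$ and set $g=G_0^\top e_k$. This vector is orthogonal to all columns of $1-Z$ except the $k$th. Its direction, up to sign, is therefore independent of that column. The identity $g_k-1=g^\top Ze_k$ and a Gaussian tail bound control the $k$th component. The other components are invariant under the rotations that fix $e_k$, which controls their overlap with $y$.

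Given $G_0$, the quantity $\sum_a(Q_a)_{11}$ is a nonnegative Gaussian quadratic form. Its mean is the sum of the squared row norms of $G_0$ over population $a_1$, divided by $u_{a_1}N_{a_1}$. By the Paley–Zygmund inequality, it exceeds half its mean with probability at least $1/12$. By Sec. III B it is $O(L/\varepsilon)$ with high probability. Applying this to each population gives $\|G_0\|_F^2=O(NL/\varepsilon)$ with high probability.

Equation (17) then gives

$$\|G_0^\top x\|=\tilde O(\varepsilon^{-1/2}),\qquad x^\top(G_0-1)y=\tilde O(\varepsilon^{1/2}),\tag{18}$$

simultaneously for all basis vectors and normalized population indicators.

*Noise.* Coordinates $i,j$ contribute $O(1)$ to $C^{ij}$. On the remaining coordinates of population $a$, rows $i,j$ of $G_0$ equal a uniformly random orthonormal pair multiplied by a root of their Gram matrix. By Chebyshev's inequality, the restriction of $D$ to this pair is $D_a+O(L\varepsilon)$ with high probability. Replacing $D_{kk}$ by $D_a$ thus changes $\hat C$ by $\tilde O(\varepsilon)$.

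*Mean.* Write $M=\mathcal I\mathsf M\mathcal I^\top$, where the columns of $\mathcal I$ are the normalized indicators. The matrix $\mathsf K=(1-\mathsf M)^{-1}-1$ is bounded by assumption. Woodbury's identity gives

$$G=G_0+G_0\mathcal I\,\Theta\,\mathcal I^\top G_0,\qquad \Theta=\big[1-\mathsf K\,\mathcal I^\top(G_0-1)\mathcal I\big]^{-1}\mathsf K.\tag{19}$$

By Eq. (18), $\Theta$ is bounded. The correction to $G_0$ has entries $\tilde O(\varepsilon)$ and row norms $\tilde O(1)$, so it changes $\hat C$ by $\tilde O(\varepsilon^{1/2})$. Moreover, for a suitable $\beta=L^\gamma\varepsilon^{1/2}$, with high probability

$$\max_{m,n}|G_{mn}-\delta_{mn}|\le\beta/2.\tag{20}$$

### E. Non-Gaussian weights

*Cutoffs.* Put $h_{mn}=(G_{mn}-\delta_{mn})/\beta$ and $\Phi=\sum_{mn}h_{mn}^{2q}$, with $q=\lceil\log_2N\rceil+1$. Equation (20) implies $\Phi\le1/4$. Let $\chi$ be a smooth function with values in $[0,1]$, equal to $1$ below $1/2$ and to $0$ above $1$.

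Smooth $f$ on the scale $1/L$. Multiply $f(\hat C^{-1})$ by a smooth cutoff that equals $1$ for $\hat C\ge1/(2L)$ and vanishes unless $\hat C\ge1/(4L)$. The resulting function $f_1(\hat C)$ has its first three derivatives of size $\tilde O(1)$. We compare the averages of

$$\mathcal F(W)=f_1(\hat C)\,\chi(\Phi).$$

This function vanishes near singular $1-W$ and extends smoothly by zero.

*Derivatives.* Let $\partial=\partial/\partial W_{kl}$, so that $\partial^sG_{mn}=s!\,G_{mk}G_{lk}^{s-1}G_{ln}$. Where $\Phi\le1$, we have $|G_{mn}|\le\beta+\delta_{mn}$. For $s=1,2,3$ it follows that

$$|\partial^sh_{mn}|\lesssim (y^{kl}_{mn})^s,\qquad y^{kl}_{mn}=\frac{(\beta+\delta_{mk})(\beta+\delta_{ln})}\beta+\delta_{kl}.$$

For each $m,n$,

$$\sum_{kl}(y^{kl}_{mn})^3\lesssim N^2\beta^3+N+\beta^{-3}\lesssim N^2\beta^3.$$

Define the weights

$$w_{mn}=\max(|h_{mn}|,\tfrac12)^{2q}+\varepsilon\beta(\beta+\delta_{in}+\delta_{jn})(\delta_{mi}+\delta_{mj}).$$

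Their sum is $\tilde O(1)$ where $\Phi\le1$. There, both $\partial^s\Phi$ and $\partial^s\hat C$ are bounded by a constant times $q^3\sum_{mn}w_{mn}(y^{kl}_{mn})^s$. The first part of $w$ controls $\Phi$ and the second controls $\hat C$. The chain rule and Hölder's inequality give

$$|\partial^3\mathcal F|\le\tilde O(1)\sum_{mn}w_{mn}(y^{kl}_{mn})^3.$$

Let $x_0=L/\sqrt N$. Starting from a point with $\Phi\le1$, a change of at most $2x_0$ in one entry of $W$ moves each $h_{mn}$ by $O(x_0/\beta)=o(1/q)$, by the Sherman–Morrison formula. The weights then change by at most a factor of two. Hence, for every $W$,

$$\sum_{kl}\ \sup_{|x|\le2x_0}\big|\partial^3\mathcal F(W+xe_ke_l^\top)\big|=\tilde O(N^2\beta^3).\tag{21}$$

*Interpolation.* Draw each entry of $Z$ independently from its given law with probability $t$, and from the Gaussian of equal variance otherwise. The $t$ derivative of $\langle\mathcal F\rangle$ is a sum over $(k,l)$ of the effect of exchanging the two laws at that entry.

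Expand each term around $Z_{kl}=0$. Orders zero to two cancel. Values $|Z_{kl}|>x_0$ contribute negligibly, because all moments of $\sqrt NZ_{kl}$ are bounded and $|\partial^3\mathcal F|=\tilde O(\beta^{-3})$ everywhere. The remainder is at most a constant times

$$N^{-3/2}\Big\langle\sup_{|Z_{kl}|\le x_0}|\partial^3\mathcal F|\Big\rangle.$$

This supremum does not depend on the actual entry, which lies in $[-x_0,x_0]$ with probability above $1/2$. Its average is therefore at most twice that of the corresponding term in Eq. (21). Summing over $(k,l)$ and integrating over $t$ gives a total difference of $\tilde O(N^{1/2}\beta^3)=\tilde O(N^{-1/4})$.

Apply this first to $f=1$. The product of the cutoffs has mean $1-O(L^{-1/2})$ for Gaussian weights, and hence also for the given weights. The cutoffs and the smoothing can thus be removed at a cost $O(L^{-1/2})$.

### F. Outside the critical window

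We prove Result 2. Let $\mu=1-r^2$ and $\mathcal R=(1-T)^{-1}$. All entries of $\mathcal R$ and of $\mathcal R-1$ are of order $1/\mu$. Define the diagonal matrices $\bar Q_a=\sum_b\mathcal R_{ab}E_b$, and now set

$$\Delta_a=\bar Q_a^{-1/2}(Q_a-\hat Q_a)\bar Q_a^{-1/2}.$$

Then $Q-\bar Q=\mathcal R(Q-\hat Q)$. Where $\Delta_a=O(\varepsilon)$, we have $Q_a=\bar Q_a[1+O(1/\tau)]$. By Eq. (6), the density of $\Delta$ there is

$$[1+o(1)]\,\frac{\Psi}{\det(1-T)^3}\prod_a\phi_{N_a}(\Delta_a).$$

The matrix $B$ is similar to the one with blocks $\delta_{ab}-T_{ab}Q_a\hat Q_a^{-1}$, and $Q_a\hat Q_a^{-1}=1+O(\varepsilon)$. Thus $\det B=\det(1-T)^2[1+O(1/\tau)]$.

The Taylor coefficients of $\det(1-T)/\det(1-Tz)$ form a probability distribution. Under it, $|m|$ has mean $\mathrm{tr}\,T\mathcal R=o(\sqrt N)$, so $\omega(m)\to1$ in probability. Positivity in Eq. (7) gives

$$\Psi\ge[1-o(1)]\det(1-T)^3.$$

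This lower bound suffices, because the $\phi_{N_a}$ are normalized. The law of $\Delta$ approaches their product in total variation.

Let $A_b=\sum_aD_a\mathcal R_{ab}$, the value of $A_l$ in population $b$, and first take $M=0$. Equation (8) gives

$$\Gamma^\top C^{ij}\Gamma=\sum_aD_a\bar Q_a+\sum_bA_b\,\bar Q_b^{1/2}\Delta_b\bar Q_b^{1/2}.$$

The $(1,1)$ entry shows that $C_{ii}/A_{a_1}\to1$ in probability. The $(1,2)$ entry shows that $C_{ij}+A_{a_1}\sqrt{u_{a_2}}\,\Gamma_{12}$ is asymptotically centered normal, with variance

$$\sum_b\frac{A_b^2\,\mathcal R_{ba_1}\mathcal R_{ba_2}}{N_b}=\sigma_{ij}^2+\delta_{a_1a_2}\frac{A_{a_1}^2}{N_{a_1}}.$$

The equality follows from Eq. (3) and $[(1-S)^{-1}]_{il}=\delta_{il}+(\mathcal R-1)_{ba_1}/N_b$ for $l\in b$.

The added term $A_{a_1}\sqrt{u_{a_2}}\,\Gamma_{12}$ is Gaussian and independent of $C_{ij}$, and its variance is the last term above. Both $\sigma_{ij}^2$ and the total variance are of order $\varepsilon^2/\mu^4$. Dividing characteristic functions proves the claim for $M=0$.

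For general $M$, all bounds below hold in probability. Let $C_0=G_0DG_0^\top$. The case $M=0$ and rotation invariance give $\mathcal I^\top C_0\mathcal I=O(1/\mu)$ and $\mathcal I^\top C_0e_k=O(\sigma_{ij})$ for $k=i,j$. The argument for Eq. (17) gives $x^\top(G_0-1)y=O((N\mu)^{-1/2})$.

By Eq. (19), $G^\top e_k=G_0^\top(e_k+\mathcal Iy_k)$ with $y_k=O((N\mu)^{-1/2})$. The mean connectivity therefore changes $C_{ij}$ by

$$O\big((N\mu)^{-1/2}\sigma_{ij}+N^{-1}\mu^{-2}\big)=o(\sigma_{ij}),$$

which completes the proof.

## References

[1] M. Layer, M. Helias, and D. Dahmen, *Effect of synaptic heterogeneity on neuronal coordination*, arXiv:2308.00421.

[2] D. Dahmen, S. Grün, M. Diesmann, and M. Helias, Proc. Natl. Acad. Sci. USA **116**, 13051 (2019).

[3] V. Pernice et al., PLoS Comput. Biol. **7**, e1002059 (2011); J. Trousdale et al., ibid. **8**, e1002408 (2012); D. Grytskyy et al., Front. Comput. Neurosci. **7**, 131 (2013).

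[4] Y. Hu and H. Sompolinsky, PLoS Comput. Biol. **18**, e1010327 (2022).

[5] P. Feng, *Covariance spectra of random linear systems near instability*, arXiv:2610.34920.

[6] X. Shen and Y. Hu, arXiv:2508.05288; D. G. Clark, arXiv:2604.23489; A. J. Wakhloo and S. Mizera, arXiv:2611.21592.

[7] S. O'Rourke, arXiv:1110.4323.

[8] P. Bousseyroux, J.-P. Bouchaud, and M. Potters, arXiv:2411.19266.

[9] Y. V. Fyodorov, arXiv:1710.04699.

[10] G. Cipolloni, L. Erdős, and D. Schröder, arXiv:1908.01653.

[11] Y. V. Fyodorov, arXiv:2506.21058.

[12] T. Tao and V. Vu, Acta Math. **206**, 127 (2011).

[13] A. Knowles and J. Yin, Probab. Theory Relat. Fields **169**, 257 (2017).

[14] G. Cipolloni, L. Erdős, and D. Schröder, Probab. Theory Relat. Fields **179**, 1 (2021).

[15] G. Cipolloni, L. Erdős, D. Schröder, and Y. Xu, J. Math. Phys. **63**, 103303 (2022).

[16] J. Alt, L. Erdős, and T. Krüger, *Spectral radius of random matrices with independent entries*, arXiv:1907.13631.
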